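# The range of the free-space wave operator for every observation time and every convex surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuchment and Kunyansky described the smooth wave data that can be recorded on the unit sphere during the time interval $[0,1]$. We describe the range for every smooth convex surface and every observation time $T>0$. On the sphere with $T<1$, their moment identities are replaced by the rapid decay of Legendre moments. The smooth range is closed exactly when $T$ is at least half the diameter. For such $T$ we also describe the range in every Sobolev space $H^s$, $s\ge0$. On the sphere at half time, an additional condition is needed exactly when $s+d/2$ is an integer. In particular, half-time inversion is Lipschitz stable in $L^2$ in odd dimensions and is not in even dimensions. A version for nonconvex surfaces is included.

## 1. Previous results and what is new

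Let $d\ge2$, and let $\Omega\subset\mathbb R^d$ be a bounded open set with smooth boundary $\Gamma$ and diameter $D$. For $f$ compactly supported in $\Omega$, solve
$$u_{tt}=\Delta u\ \text{ in }\mathbb R\times\mathbb R^d,\qquad u(0)=f,\quad u_t(0)=0,$$
and put $A_Tf=u|_{Z_T}$, where $Z_T=(0,T)\times\Gamma$. This is the forward operator of photoacoustic tomography. For smooth $f$, knowing $A_Tf$ is equivalent to knowing the spherical means of $f$ with centers on $\Gamma$ and radii less than $T$.

**Previous results.** For the unit ball and full time ($T\ge2$), the range was described in [4, 11, 3, 2], and later through symmetry relations in [1]. For general surfaces and full time, [3] gives necessary conditions. A 2026 paper, *A unified range characterization for the spherical mean transform*, is cited alongside [1] in [5]; I have not been able to consult it.

The best reduced-time range theorem I know is that of Kuchment and Kunyansky [15]. It treats the unit ball, the time $T=1$, and $C^\infty$ data. Uniqueness at time $D/2$ goes back to Finch, Patch and Rakesh [10]. Sharp uniqueness, and stability for $T>D/2$, follow from the work of Stefanov and Uhlmann [20].

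**New results.**

- Theorem 1 describes the smooth range for every convex $\Omega$ and every $T>0$.
- Theorem 2 makes this explicit on the sphere for all times shorter than half time.
- Theorem 3 describes the range for all $T\ge D/2$ and all $0\le s\le\infty$. It also gives stability at the endpoint $T=D/2$ when $s+d/2\notin\mathbb Z$.
- Theorem 4 shows that the threshold $D/2$ is sharp for every convex domain, and that the exceptional exponents really occur for the ball.
- Theorem 5 removes convexity, using a position-dependent observation time.

We recover Radon projections from the exterior Dirichlet problem. This idea is due to Eller and Kunyansky [9], and is also the basis of [15]; see also [8]. The exterior Radon transform was studied in $L^2$-type spaces by Quinto [19] and by Côte and Laurent [7]. The dependence on the parity of $d$ is a finite-time counterpart of the failure of exterior energy estimates in even dimensions [6, 7].

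## 2. Statements

Except in Theorem 5 and its proof, $\Omega$ is convex. Strict convexity is not assumed.

### Notation

Let $S=S^{d-1}$, with a real orthonormal basis of spherical harmonics $Y_l^m$, where $l$ is the degree. Put
$$E=\mathbb R^d\setminus\overline\Omega,\qquad h(\omega)=\sup_{x\in\Omega}x\cdot\omega,\qquad w(\omega)=h(\omega)+h(-\omega).$$
Then $D=\max w$. For $0\le s\le\infty$, with $H^\infty=\bigcap_sH^s$, define
$$\mathcal X^s=\{f\in H^s(\mathbb R^d):\operatorname{supp}f\subset\Omega\},\qquad 
\mathcal B^s=\{b\in H^s(Z_T):b=0\text{ for }t\text{ near }0\}.$$
Throughout, $\sigma=s+(d-1)/2$.

The Radon transform $Rf(\omega,p)$ is the integral of $f$ over the hyperplane $x\cdot\omega=p$. Write $G^*(\omega,p)=G(-\omega,-p)$, and call $G$ *even* if $G=G^*$. In $S\times\mathbb R$ define
$$V=\{p>h(\omega)-T\},\qquad V^*=\{p<T-h(-\omega)\},$$
$$U=\{T-h(-\omega)<p<h(\omega)-T\}.$$
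Up to a null set, $U$ is the complement of $V\cup V^*$. It is empty if and only if $T\ge D/2$. We also use the compact, possibly empty, set
$$\Omega_T=\{x:x\cdot\omega\le h(\omega)-T\text{ for all }\omega\in S\}.$$
A point $x$ lies in $\Omega_T$ exactly when the open ball $B(x,T)$ lies in $\Omega$.

For $b\in\mathcal B^0$, let $v_b$ solve the wave equation in $(0,T)\times E$ with zero initial data and Dirichlet data $b$. Define
$$F_b(\omega,p)=2R[v_b(T)](\omega,p+T),\qquad(\omega,p)\in V.\tag{1}$$
Only hyperplanes contained in $E$ occur in (1).

For the unit ball, let $b_l^m(t)$ and $F_l^m(p)$ be the harmonic coefficients of $b$ and $F_b$. In this case no boundary value problem needs to be solved, because
$$F_l^m(1-t)=\kappa_l(\partial_t)^{-1}b_l^m(t),\qquad 
\kappa_l(z)=\Big(\frac z{2\pi}\Big)^{d/2}e^zK_{l+d/2-1}(z).\tag{2}$$
Here $K$ is the Macdonald function, and $\kappa_l(\partial_t)^{-1}$ is the causal convolution with Laplace multiplier $1/\kappa_l$. This is the convolution formula of [15], in whose notation $F_l^m(p)=2R_l^m(-p)$. We verify it in Section 5.

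The first range condition is the symmetry
$$F_b=F_b^*\quad\text{on }V\cap V^*.\tag{S}$$
When it holds, we extend $F_b$ evenly to $V\cup V^*$. For integers $N\ge0$ let
$$\mathcal P_N=\operatorname{span}\{p^nY_l^m(\omega):0\le n<l+N\}.$$

### Arbitrary observation time

**Theorem 1.** *Let $T>0$ and $b\in\mathcal B^\infty$. Then $b\in A_T\mathcal X^\infty$ if and only if (S) holds and, for every $N\ge0$, there is a constant $C_N$ such that*
$$\Big|\int_{V\cup V^*}(\partial_p^NF_b)\,\phi\,dp\,d\omega\Big|\le C_N\|\phi\|_{L^2(U)}\qquad\text{for all }\phi\in\mathcal P_N.\tag{3}$$
*The source is unique up to adding a function supported in $\Omega_T$.*

For $T\ge D/2$ the right side of (3) is zero, so (3) is a family of identities. For the ball and $T<1$, all the conditions reduce to one decay condition. Let $P_n$ be the Legendre polynomial of degree $n$.

**Theorem 2.** *Let $\Omega$ be the unit ball, $0<T<1$, and $a=1-T$. A function $b\in\mathcal B^\infty$ belongs to $A_T\mathcal X^\infty$ if and only if, for every $k$,*
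$$\max_m\ \max_{\substack{0\le n<l\\ n+l\ \mathrm{even}}}\Big|\int_a^1F_l^m(p)P_n(p/a)\,dp\Big|=O(l^{-k})\qquad(l\to\infty).\tag{4}$$
*In particular, every $b\in\mathcal B^\infty$ with finitely many nonzero harmonics is in the range.*

As $a\to0$, the polynomial $a^nP_n(p/a)$ tends to a nonzero multiple of $p^n$. Thus (4) is the short-time form of the moment conditions of [15].

### At least half the diameter, arbitrary regularity

Suppose $T\ge D/2$, and put $c(\omega)=\frac12(h(\omega)-h(-\omega))$. Then $\{p>c(\omega)\}\subset V$. For $q>0$ define
$$\Phi(\omega,q)=F_b(\omega,c(\omega)+q),\qquad 
\delta_j(\omega,q)=\partial_q^j\Phi(\omega,q)-(-1)^j\partial_q^j\Phi(-\omega,q).$$
If $b\in\mathcal B^s$, then $\Phi\in L^2(S;H^\sigma(0,\infty))$ by (9) below, so the following conditions make sense.

**Theorem 3.** *Let $T\ge D/2$, $0\le s\le\infty$, and $b\in\mathcal B^s$. Then $b\in A_T\mathcal X^s$ if and only if (S) and the following conditions hold.*

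**(M)** *For $0\le n<l$ with $n+l$ even, and for all $m$,*
$$\int_S\int_{c(\omega)}^\infty F_b(\omega,p)\,p^nY_l^m(\omega)\,dp\,d\omega=0.$$

**(J)** *For every integer $0\le j<\sigma-\frac12$, one has $\delta_j(\omega,0)=0$ for almost every $\omega$.*

**(L)** *If $s<\infty$ and $j=s+\frac d2-1$ is an integer, then*
$$\int_S\int_0^1|\delta_j(\omega,q)|^2\,\frac{dq}q\,d\omega<\infty.$$

*If $T>D/2$, then (S) implies (J) and (L). If $T=D/2$ and the set $\{\omega:w(\omega)=D\}$ has measure zero, then (S) implies (J).*

*Finally, let $s<\infty$, and suppose that $T>D/2$ or $s+d/2\notin\mathbb Z$. For every compact $Q\subset\Omega$ there is a constant $C$ such that*
$$\|f\|_{H^s}\le C\|A_Tf\|_{H^s(Z_T)}\qquad(f\in H^s,\ \operatorname{supp}f\subset Q).\tag{5}$$

For the unit ball with $T=1$ and $s=\infty$, conditions (S) and (L) are void. Conditions (M) and (J) are then the moment and smoothness conditions of the main theorem of [15]. For an ellipsoid other than a ball, (J) can be dropped even at $T=D/2$.

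### Sharpness

**Theorem 4.**

*(a) The range $A_T\mathcal X^\infty$ is closed in $\mathcal B^\infty$, for the topology of $C^\infty(\overline{Z_T})$, if and only if $T\ge D/2$. If $T<D/2$, its closure contains an element that is not even in $A_T\mathcal X^0$.*

*(b) Let $\Omega$ be the unit ball, $T=1$, $s\ge0$ and $s+d/2\in\mathbb Z$. There is $b\in\mathcal B^\infty$ that satisfies (S), (M) and (J) for this $s$, but not (L). It is the $H^s$ limit of data of smooth sources supported in $Q=\{|x|\le1/2\}$. Estimate (5) fails for this $Q$.*

By (a), no family of continuous linear identities can describe the range when $T<D/2$. Conditions of another kind, such as (3) or (4), are unavoidable.

### Nonconvex surfaces

Drop convexity and assume that $E$ is connected. For smooth $b$, the definitions of $h,V,U$ and $F_b$ are unchanged. For $x\in\overline E$, let $\tau(x)$ be the distance, measured along paths in $E$, from $x$ to the complement of the convex hull of $\overline\Omega$. Put
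$$\Sigma=\{(t,x)\in Z_T:t+\tau(x)<T\}.$$
For convex $\Omega$ we have $\Sigma=Z_T$.

**Theorem 5.** *Let $T>\max\tau$ and $b\in\mathcal B^\infty$. Then $F_b$ depends only on $b|_\Sigma$. There is $f\in C_c^\infty(\Omega)$ with $A_Tf=b$ on $\Sigma$ if and only if (S) holds and (3) holds for every $N$.*

## 3. Reduction to the Radon transform

### Facts about the Radon transform

The following local support theorem and its proof go back to Strichartz [21].

**Lemma 6.** *Let $f\in L^1(\mathbb R^d)$ have compact support, and let $\gamma:S\to\mathbb R$ be continuous. If $Rf=0$ almost everywhere on $\{p>\gamma(\omega)\}$, then $f$ is supported in $\{x:x\cdot\omega\le\gamma(\omega)\text{ for all }\omega\}$.*

*Proof.* For $j\ge1$, Fubini's theorem, continuity and homogeneity give
$$\int f(x)(x\cdot\xi-p)_+^j\,dx=0$$
on the open set $\{\xi\ne0,\ p>|\xi|\gamma(\xi/|\xi|)\}$. Apply $\partial_\xi^\alpha$ with $|\alpha|=j-1$. We find that all moments of the compactly supported function $f(x)(x\cdot\xi-p)_+$ vanish. Hence $f=0$ on $\{x\cdot\xi>p\}$. ∎

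Put $\mathcal H^\sigma=L^2(S;H^\sigma(\mathbb R))$. We use two classical results.

- For $f$ supported in a fixed ball, $\|Rf\|_{\mathcal H^\sigma}\asymp\|f\|_{H^s}$ [18, Theorem II.5.1].
- A function $G\in C_c^\infty(S\times\mathbb R)$ is the Radon transform of a function in $C_c^\infty(\mathbb R^d)$ if and only if it is even and orthogonal to $\mathcal P_0$ [12, Chapter I].

**Lemma 7.** *Let $0\le s\le\infty$. The transform $R$ maps the compactly supported functions in $H^s(\mathbb R^d)$ bijectively onto the compactly supported even functions in $\mathcal H^\sigma$ that are orthogonal to $\mathcal P_0$.*

*Proof.* Let $s<\infty$. Necessity and injectivity follow from the two facts above by density.

Given such a function $G$, convolve it in $p$ with an even mollifier and truncate its harmonic expansion. This produces smooth even functions $G_k\perp\mathcal P_0$, with uniformly bounded supports, converging to $G$ in $\mathcal H^\sigma$. Write $G_k=Rf_k$. By Lemma 6, the $f_k$ are supported in a fixed ball. The norm equivalence shows that they converge in $H^s$ to some $f$ with $Rf=G$.

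The case $s=\infty$ follows from the finite cases and injectivity. ∎

### Facts about the wave equation

By the regularity theory of the Dirichlet problem [16], if $b\in H^s(Z_T)$ vanishes for $t<\varepsilon$, then $v_b\in C([0,T];H^s(E))$ and
$$\sup_{0\le t\le T}\|v_b(t)\|_{H^s(E)}\le C\|b\|_{H^s(Z_T)}.\tag{6}$$
Finite propagation speed reduces this statement to a bounded domain and confines the support of $v_b$ to a fixed ball. For integer $s\ge0$, the constant is independent of $\varepsilon$. For other $s\ge0$, (6) follows by interpolating the map $b\mapsto v_{\chi b}$, where $\chi(t)$ vanishes near $0$ and equals $1$ for $t\ge\varepsilon$.

Let $\nu$ be the outward normal of $\Omega$. Green's formula and density give
$$\int_0^T\!\!\int_Ev_b\,(\partial_t^2-\Delta)\psi=\int_{Z_T}b\,\partial_\nu\psi\tag{7}$$
for all $\psi\in C_c^\infty((0,T)\times\overline E)$ vanishing on $Z_T$. In particular, $v_b=0$ implies $b=0$, even for $b\in\mathcal B^0$.

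For compact $Q\subset\Omega$ we also have
$$\|A_Tf\|_{H^s(Z_T)}\le C\|f\|_{H^s}\qquad(\operatorname{supp}f\subset Q).\tag{8}$$
Indeed, up to a smooth kernel, the trace operator is a sum of two Fourier integral operators of order zero. Their phases are $(x-y)\cdot\xi\pm t|\xi|$, where $(t,x)\in\mathbb R\times\Gamma$ and $y\in\Omega$. The rows of the mixed Hessian in $(t,x)$ and $\xi$ are $\pm\xi/|\xi|$ and a basis of $T_x\Gamma$. So this Hessian is invertible exactly when $\xi\cdot\nu(x)\ne0$.

On the critical set, the line through $x$ with direction $\xi$ contains $y\in\Omega$. By convexity, it is not tangent to $\Gamma$ at $x$. Both canonical relations are therefore local graphs, and such operators map $H^s_{\rm comp}$ continuously to $H^s_{\rm loc}$ [13, Corollary 25.3.2]. This proves (8). With finite propagation speed, it gives $A_T\mathcal X^s\subset\mathcal B^s$.

Next, extend $v_b(T)$ into $\Omega$ with comparable $H^s$ norm. By (6), $F_b$ is the restriction to $V$ of a compactly supported function $\widetilde F$ satisfying
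$$\|\widetilde F\|_{\mathcal H^\sigma}\le C\|b\|_{H^s(Z_T)}.\tag{9}$$
If $b$ is smooth, we may take $\widetilde F\in C_c^\infty(S\times\mathbb R)$.

Finally,
$$R[v_b(t)](\omega,p)=\tfrac12F_b(\omega,p-t)\qquad(0\le t\le T,\ p>h(\omega)).\tag{10}$$
For smooth $b$, the left side solves the one-dimensional wave equation in $p>h(\omega)$ with zero initial data. Its derivative under $\partial_t+\partial_p$ is constant on the lines $p+t=\text{const}$. These lines reach $t=0$ within the region, so that derivative vanishes. The left side is thus a function of $p-t$, which is identified by (1). The general case follows by density and (6).

### The reduction

**Lemma 8.** *Let $b\in\mathcal B^0$, and let $f\in L^2(\mathbb R^d)$ have compact support. Then $Rf=F_b$ on $V$ if and only if $f\in\mathcal X^0$ and $A_Tf=b$.*

*Proof.* Let $f\in\mathcal X^\infty$ and $b=A_Tf$. Then $v_b=u$ in $(0,T)\times E$. D'Alembert's formula gives
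$$R[u(t)](\omega,p)=\tfrac12Rf(\omega,p-t)+\tfrac12Rf(\omega,p+t).\tag{11}$$
The last term vanishes for $t\ge0$ and $p>h(\omega)$. Hence $F_b=Rf$ on $V$. By (8) and (9), this extends to $f\in\mathcal X^0$.

Conversely, suppose $Rf=F_b$ on $V$. Choose $\varepsilon\in(0,T)$ such that $b=0$ for $t<\varepsilon$. Then $v_b(\varepsilon)=0$, so (10) gives $Rf=0$ for $p>h(\omega)-\varepsilon$. By Lemma 6, $\operatorname{supp}f\subset\Omega_\varepsilon\subset\Omega$.

Put $g=b-A_Tf$. The first part gives $F_g=0$. Extend $v_g(t)$ by zero to $\Omega$. By (10) and Lemma 6, it is supported in the convex set $\overline\Omega$. Thus $v_g=0$, and $g=0$ by (7). ∎

## 4. Proof of Theorem 1

By Lemma 8, the range statement follows from the next proposition. The uniqueness statement follows from Lemmas 6 and 8, since the hyperplanes in $V$ miss $\Omega_T$.

**Proposition 9.** *Let $F$ be the restriction to $V$ of a function in $C_c^\infty(S\times\mathbb R)$. Then $F=Rf|_V$ for some $f\in C_c^\infty(\mathbb R^d)$ if and only if $F$ satisfies (S) and satisfies (3) for every $N$.*

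*Proof. Necessity.* Condition (S) holds because $Rf$ is even. Since $\partial_p^N\mathcal P_N=\mathcal P_0$, integration by parts gives $\partial_p^NRf\perp\mathcal P_N$. The integral in (3) therefore equals $-\int_U(\partial_p^NRf)\phi$. The Cauchy–Schwarz inequality gives (3).

*Sufficiency.* We first construct a solution of each finite smoothness. Fix $N\ge d$. By (3), the functional
$$\phi|_U\longmapsto-\int_{V\cup V^*}(\partial_p^NF)\,\phi\qquad(\phi\in\mathcal P_N)$$
is well defined and bounded on a subspace of $L^2(U)$. Represent it by an element of $L^2(U)$. Extending that element by $\partial_p^NF$ gives a compactly supported $g\in L^2(S\times\mathbb R)$ with
$$g=\partial_p^NF\ \text{ on }V\cup V^*,\qquad g\perp\mathcal P_N.$$
If $U$ is empty, simply take $g=\partial_p^NF$. Both properties survive when $g$ is replaced by $\frac12(g+(-1)^Ng^*)$. We may therefore assume $g^*=(-1)^Ng$.

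Define
$$G(\omega,p)=\frac{(-1)^N}{(N-1)!}\int_p^\infty(q-p)^{N-1}g(\omega,q)\,dq,$$
so that $\partial_p^NG=g$. This function has four properties.

1. $G=F$ on $V$. Indeed, the fibers of $V$ are half-lines, on which both functions have the same $N$th derivative and vanish for large $p$.
2. $G$ has compact support, and hence lies in $\mathcal H^N$. Indeed, $\mathcal P_N$ contains $p^nY_l^m$ for all $n<N$ and all $l,m$. So the first $N$ moments of $g(\omega,\cdot)$ vanish for almost every $\omega$.
3. $G$ is even, because $G-G^*$ has compact support and zero $N$th derivative in $p$.
4. $G\perp\partial_p^N\mathcal P_N=\mathcal P_0$, by integration by parts.

By Lemma 7, $G=Rf_N$ for a compactly supported $f_N\in H^{N-(d-1)/2}$.

It remains to obtain a single smooth solution. All the $Rf_N$ agree on $V$, so by Lemma 6 all the $f_N$ agree outside $\Omega_T$. For each $k$, we have $f_N\in C^k(\mathbb R^d)$ once $N$ is large. By continuity, the derivatives of order at most $k$ of these functions agree on the closure of $\mathbb R^d\setminus\Omega_T$.

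They thus define a jet of infinite order on that closed set, and each finite truncation of the jet comes from a $C^k$ function on $\mathbb R^d$. By Whitney's extension theorem [22], such a jet comes from some $f\in C^\infty(\mathbb R^d)$. Since $f=f_N$ outside $\Omega_T$, the function $f$ has compact support and $Rf=Rf_N=F$ on $V$. ∎

## 5. The sphere

### Formula (2)

The function $K_{l+d/2-1}$ has no zeros in $\operatorname{Re}z>0$, and there it is asymptotic to $\sqrt{\pi/(2z)}\,e^{-z}$ as $|z|\to\infty$ [23, §§10.40, 10.42]. Hence, for fixed $l$,
$$|\kappa_l(z)|\asymp|z|^{(d-1)/2}\qquad(\operatorname{Re}z\ge1).$$
By the Paley–Wiener theorem, $\kappa_l(\partial_t)$ and its inverse are causal. They therefore act as mutually inverse maps on the smooth functions on $[0,T]$ that vanish near $0$. Extending functions past $T$ and using Plancherel's theorem on $\operatorname{Re}z=1$ gives
$$\|\kappa_l(\partial_t)\psi\|_{H^s(0,T)}\le C\|\psi\|_{H^\sigma(0,T)}\qquad\text{if }\psi=0\text{ on }(0,\varepsilon).\tag{12}$$
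The constant may depend on $l$ and $\varepsilon$.

By linearity, causality and (9), it suffices to prove (2) for $b=\beta(t)Y$, where $Y=Y_l^m$ and $\beta\in C_c^\infty(0,\infty)$. Solve the exterior problem for all $t>0$. The energy is bounded and the support lies in $|x|\le1+t$. So the $H^1$ and $L^1$ norms of $v_b(t)$ grow at most polynomially.

For $z>0$, the Laplace transform $\widehat v_b$ is the unique $H^1(E)$ solution of $(z^2-\Delta)\widehat v_b=0$ with boundary value $\widehat\beta(z)Y$. With $r=|x|$ and $\alpha=d/2-1$, this means
$$\widehat v_b=\widehat\beta(z)\,\frac{r^{-\alpha}K_{l+\alpha}(zr)}{K_{l+\alpha}(z)}\,Y(x/r).$$

The fundamental solution $\Psi=(2\pi)^{-d/2}(z/r)^\alpha K_\alpha(zr)$ of $z^2-\Delta$ has Radon transform $e^{-z|p|}/(2z)$. Regard $Y$ as a homogeneous harmonic polynomial. The identity $Y(\nabla)\varphi(r)=Y(x)(r^{-1}\partial_r)^l\varphi(r)$ and the recurrence for $K$ give
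$$Y(-\nabla)\Psi=(2\pi)^{-d/2}z^{l+\alpha}r^{-\alpha}K_{l+\alpha}(zr)Y(x/r)\qquad(r>0).$$
For $p>0$, the Radon transform of the left side is $\frac12z^{l-1}e^{-zp}Y(\omega)$. Consequently
$$2R\widehat v_b(\omega,p)=e^{-z(p-1)}\,\frac{\widehat\beta(z)}{\kappa_l(z)}\,Y(\omega)\qquad(p>1).$$
By (10), the left side is $e^{-z(p-1)}$ times the Laplace transform of $t\mapsto F_b(\omega,1-t)$. This proves (2).

### Proof of Theorem 2

Call a quantity *rapidly decreasing* if it is $O(l^{-k})$ for every $k$, uniformly in $m$, $n$ and $p$. The harmonic coefficients of a function in $C_c^\infty(S\times\mathbb R)$ are rapidly decreasing. So are their $p$-derivatives of any fixed order.

*Necessity.* Let $b=A_Tf$ with $f\in\mathcal X^\infty$, and let $n<l$ with $n+l$ even. Since $Rf$ is even and orthogonal to $\mathcal P_0$,
$$\int_a^1F_l^m(p)P_n(p/a)\,dp=-\int_0^a(Rf)_l^m(p)P_n(p/a)\,dp.$$
The right side is rapidly decreasing, because $|P_n|\le1$ on $[-1,1]$.

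*Sufficiency.* Here $V\cap V^*=\emptyset$, so (S) is void, and $U=S\times(-a,a)$. Fix $N$. The functions
$$\sqrt{\frac{2n+1}{2a}}\,P_n(p/a)Y_l^m(\omega),\qquad n<l+N,$$
span $\mathcal P_N$ and are orthonormal in $L^2(U)$. By parity, their pairings with $\partial_p^NF_b$ over $V\cup V^*$ vanish unless $n+l+N$ is even. Thus (3) is equivalent to
$$\sum_{l,m}\ \sum_{\substack{n<l+N\\ n+l+N\text{ even}}}(2n+1)|I_{nlm}|^2<\infty,\qquad 
I_{nlm}=\int_a^1(F_l^m)^{(N)}(p)P_n(p/a)\,dp.\tag{13}$$

The function $F_l^m$ vanishes near $p=1$. Integrating by parts $N$ times gives
$$I_{nlm}=-\sum_{j=0}^{N-1}(-a)^{-j}P_n^{(j)}(1)\,(F_l^m)^{(N-1-j)}(a)
+(-a)^{-N}\int_a^1F_l^m(p)P_n^{(N)}(p/a)\,dp.$$
Markov's inequality gives $|P_n^{(j)}|\le(n+1)^{2j}$ on $[-1,1]$. Since $n<l+N$, the boundary terms are rapidly decreasing.

For the last term, expand $P_n^{(N)}=\sum_i\gamma_iP_i$. Only indices with $i\le n-N<l$ and $i\equiv n-N\equiv l\pmod2$ occur, and $|\gamma_i|\le(2i+1)(n+1)^{2N}$. By (4), this term is rapidly decreasing too.

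The number of pairs $(m,n)$ grows polynomially in $l$, so (13) holds. Theorem 1 now applies. The last assertion of Theorem 2 follows from (2). ∎

## 6. Proof of Theorem 3

We need the standard criterion for joining two Sobolev functions at a point.

**Lemma 10.** *Let $0\le\sigma<\infty$ and $\psi_\pm\in H^\sigma(0,\infty)$. Put $\psi(q)=\psi_\pm(|q|)$ for $\pm q>0$, and $\delta_j=\psi_+^{(j)}-(-1)^j\psi_-^{(j)}$. Let $\Lambda=\int_0^1|\delta_{\sigma-1/2}|^2\,dq/q$ if $\sigma-\frac12$ is an integer, and $\Lambda=0$ otherwise.*

*Then $\psi\in H^\sigma(\mathbb R)$ if and only if $\Lambda<\infty$ and $\delta_j(0)=0$ for all $0\le j<\sigma-\frac12$. In that case*
$$\|\psi\|_{H^\sigma}^2\asymp\|\psi_+\|_{H^\sigma}^2+\|\psi_-\|_{H^\sigma}^2+\Lambda.$$

*Proof.* Write $\sigma=n+\theta$ with $n$ an integer and $0\le\theta<1$. The conditions for $j<n$ say exactly that $\psi\in H^n(\mathbb R)$. This settles the case $\theta=0$. Otherwise, differentiating $n$ times reduces us to $n=0$.

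The squared Gagliardo seminorm of $\psi$ is the sum of those of $\psi_\pm$ and of $2I$, where
$$I=\int_0^\infty\!\!\int_0^\infty\frac{|\psi_+(x)-\psi_-(y)|^2}{(x+y)^{1+2\theta}}\,dy\,dx.$$
Write $\psi_+(x)-\psi_-(y)=\delta_0(x)+(\psi_-(x)-\psi_-(y))$ and use $x+y\ge|x-y|$. By the triangle inequality, $I^{1/2}$ differs from
$$\Big(\frac1{2\theta}\int_0^\infty|\delta_0(x)|^2x^{-2\theta}\,dx\Big)^{1/2}$$
by at most the seminorm of $\psi_-$. For $\theta=\frac12$ this is the claim.

The fractional Hardy inequality [17, Chapter 1, §11] bounds the last expression by $C\|\delta_0\|_{H^\theta}$ when $\theta<\frac12$, and also when $\theta>\frac12$ and $\delta_0(0)=0$. For $\theta>\frac12$, the condition $\delta_0(0)=0$ is necessary by continuity. ∎

**The range.** Since $c(-\omega)=-c(\omega)$, there is a unique even function $G$, up to null sets, equal to $F_b$ on $\{p>c(\omega)\}$. It has compact support, and
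$$G(\omega,c(\omega)+q)=\begin{cases}\Phi(\omega,q),&q>0,\\ \Phi(-\omega,-q),&q<0.\end{cases}$$
Any Radon transform that equals $F_b$ on $V$ must equal $G$. By Lemmas 7 and 8, $b\in A_T\mathcal X^s$ if and only if
$$G=F_b\text{ on }V,\qquad G\perp\mathcal P_0,\qquad G\in\mathcal H^\sigma.$$
The first condition is (S). By parity, the second is (M). The third is equivalent to (J) and (L): apply Lemma 10 to $\psi_\pm=\Phi(\pm\omega,\cdot)$ and integrate over $\omega$. For $s=\infty$, apply the lemma with every integer $\sigma$.

**Redundancy.** Assume (S). With $\widetilde F$ as in (9), we have $G=\widetilde F$ on $V$ and $G=\widetilde F^*$ on $V^*$. The fibers of $V$ and $V^*$ overlap in the interval
$$|p-c(\omega)|<T-w(\omega)/2.$$
So (J) holds at almost every $\omega$ with $w(\omega)<2T$.

If $T>D/2$, put $r=\frac12(T-D/2)$. Choose a smooth function $\eta$ equal to $0$ on $(-\infty,-r]$ and to $1$ on $[r,\infty)$. Then
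$$G=\eta(p-c(\omega))\,\widetilde F+\big(1-\eta(p-c(\omega))\big)\widetilde F^*.$$
Hence, for finite $\sigma$,
$$\|G\|_{\mathcal H^\sigma}\le C\|\widetilde F\|_{\mathcal H^\sigma}.\tag{14}$$
In particular, (J) and (L) both hold.

**Stability.** Let $b=A_Tf$, so that $G=Rf$. We have just proved (14) for $T>D/2$. If $s+d/2\notin\mathbb Z$, it follows from Lemma 10 with $\Lambda=0$. Combining (14), (9) and $\|f\|_{H^s}\asymp\|Rf\|_{\mathcal H^\sigma}$ gives (5). ∎

## 7. Proof of Theorem 4

### Part (a)

If $T\ge D/2$, the conditions of Theorem 1 are linear identities. They are preserved under $C^\infty$ limits by (9) with integer $s$. So the range is closed.

Now let $T<D/2$. Let $\omega_0$ be the direction of a chord of length $D$, so that $w(\omega_0)=D$. Put
$$O=\{x:x+T\omega_0\in\Omega,\ x-T\omega_0\in\Omega\}\subset\Omega.$$
This set is open. It is nonempty, as one sees by contracting the chord towards an interior point by the factor $2T/D$.

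*We claim that $O\not\subset\Omega_T$.* Suppose otherwise, so that $\overline O\subset\Omega_T$. Choose a unit vector $e\perp\omega_0$ and a point $x\in\overline O$ maximizing $x\cdot e$. Then $B(x,T)\subset\Omega$.

If $x\pm T\omega_0\in\Omega$ for one choice of sign, then $x\pm\eta\omega_0\in O$ for that sign and small $\eta>0$. A nonzero linear function would then attain its maximum on an open set, which is impossible. So both points $x\pm T\omega_0$ lie on $\Gamma$. Supporting hyperplanes of $\Omega$ at these points are tangent to $B(x,T)$. This gives $w(\omega_0)=2T<D$, a contradiction that proves the claim.

Choose $x_0\in O\setminus\Omega_T$ and $\chi\in C_c^\infty(O)$ equal to $1$ near $x_0$. Put
$$f(x)=\chi(x)\,|(x-x_0)\cdot\omega_0|^{-1/2}.$$
Then $f\in L^1$, but $f$ is not square integrable near $x_0$. Its wave front set lies in $\operatorname{supp}\chi\times\mathbb R\omega_0$. By propagation of singularities, the corresponding wave $u$ is smooth outside the closed set
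$$\{(t,y\pm t\omega_0):t\in\mathbb R,\ y\in\operatorname{supp}\chi\}.$$
By convexity, this set misses $[0,T]\times\Gamma$. Hence $b=u|_{Z_T}$ belongs to $\mathcal B^\infty$.

Let $f_k\in\mathcal X^\infty$ be mollifications of $f$. Their waves are the spatial mollifications of $u$, so $A_Tf_k\to b$ in $C^\infty(\overline{Z_T})$. Also $Rf_k\to Rf$ in $L^1$. Passing to the limit in Lemma 8 gives $Rf=F_b$ on $V$.

If $b=A_T\widetilde f$ with $\widetilde f\in\mathcal X^0$, then $R(f-\widetilde f)=0$ on $V$. By Lemma 6, $f=\widetilde f$ near $x_0$. This contradicts $\widetilde f\in L^2$. ∎

### Part (b)

Let $j=s+d/2-1$, so that $j$ is a nonnegative integer and $\sigma=j+\frac12$. Choose $l\in\{0,1\}$ with $l+j$ odd, and let $Y=Y_l^m$. Take $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$, and define
$$\psi(p)=p^j\chi(p),\qquad b(t,\omega)=\kappa_l(\partial_t)[\psi(1-t)]\,Y(\omega).$$
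Then $b\in\mathcal B^\infty$, and $F_b=\psi Y$ by (2).

Condition (S) is void, and (M) holds because $l\le1$. Moreover,
$$\delta_i(\omega,q)=\big(1-(-1)^{i+l}\big)\psi^{(i)}(q)Y(\omega).$$
This vanishes at $q=0$ for $i<j$, so (J) holds. But $\delta_j=2\,j!\,Y$ for small $q$, so (L) fails. By Theorem 3, $b\notin A_1\mathcal X^s$.

On an interval, the closure of $C_c^\infty$ in $H^{j+1/2}$ consists of the functions whose derivatives of order less than $j$ vanish at the endpoints [17, Chapter 1, Theorems 11.1 and 11.5]. Apply this on $(0,1)$. Multiply the approximating functions by a cutoff in $C_c^\infty(-\frac12,\frac12)$ that equals $1$ on $\operatorname{supp}\chi$. We obtain $\psi_k\in C_c^\infty(0,\frac12)$ with $\psi_k\to\psi$ in $H^\sigma(0,1)$.

The even extension of $\psi_k(p)Y(\omega)$ is smooth. It is orthogonal to $\mathcal P_0$, because $l\le1$. It therefore equals $Rf_k$ for a smooth $f_k$, which is supported in $Q$ by Lemma 6. By Lemma 8, (2) and (12),
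$$A_1f_k=\kappa_l(\partial_t)[\psi_k(1-t)]\,Y\longrightarrow b\quad\text{in }H^s(Z_1).$$
If (5) held, the $f_k$ would converge in $H^s$ to some $f$ supported in $Q$. Then (8) would give $A_1f=b$, a contradiction. ∎

## 8. Proof of Theorem 5

For smooth data, (10), (11) and Proposition 9 do not use convexity.

Suppose first that $b=0$ on $\Sigma$. Put $v=v_b$ and $\rho=(T-t-\tau(x))_+$, and consider
$$\mathcal E(t)=\int_E\rho\,(v_t^2+|\nabla v|^2)\,dx.$$
We have $|\nabla\tau|\le1$ almost everywhere, and $\rho v_t=0$ on $Z_T$. Integration by parts gives
$$\mathcal E'(t)=-\int_{\{\rho>0\}}\big(v_t^2+|\nabla v|^2-2v_t\nabla v\cdot\nabla\tau\big)\,dx\le0.$$
Since $\mathcal E(0)=0$, we get $v=0$ wherever $t+\tau<T$. By continuity, $v(T)=0$ outside the convex hull, so $F_b=0$. By linearity, $F_b$ depends only on $b|_\Sigma$.

If $b=A_Tf$ on $\Sigma$, it follows from this and (11) that $F_b=Rf$ on $V$. Proposition 9 gives (S) and (3).

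Conversely, assume (S) and (3). Proposition 9 gives $f\in C_c^\infty(\mathbb R^d)$ with $Rf=F_b$ on $V$. Let $u$ be its free wave, and put $W=u-v_b$ in $[0,T]\times E$. By (10) at $t=0$, we have $F_b=0$ for $p>h(\omega)$. So (10) and (11) show that $W(t)$ integrates to zero over every hyperplane with $p>h(\omega)$. By Lemma 6, $W$ vanishes outside the convex hull.

Since $u$ is even in $t$ and $v_b$ vanishes near $t=0$, the even extension of $W$ solves the wave equation in $(-T,T)\times E$.

We use the Holmgren–John uniqueness theorem [14] in the following form. Suppose a wave in $(-T,T)\times O$ vanishes on $(-T,T)\times O'$, where $O'\subset O$ are open sets. Then it vanishes wherever $|t|+\operatorname{dist}_O(x,O')<T$, the distance being measured along paths in $O$.

Hence $W=0$ wherever $|t|+\tau(x)<T$, and so $u=b$ on $\Sigma$. Since $T>\max\tau$, we also get $u=0$ on $(-\varepsilon,\varepsilon)\times E$ for small $\varepsilon>0$. A second application of the theorem, with $O=\mathbb R^d$ and $O'=E$, shows that $f$ vanishes within distance $\varepsilon$ of $E$. Thus $f\in C_c^\infty(\Omega)$. ∎

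## 9. Scope

For a general surface, computing $F_b$ requires solving one well-posed exterior problem; the closed formula (2) is special to the sphere. Theorem 3 holds for all convex domains, but we have shown that (L) cannot be dropped only for the ball. For nonconvex surfaces, Theorem 5 describes the data on $\Sigma$, not on all of $Z_T$.
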